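\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newenvironment{proof}{\noindent{\bf Proof.}}{\qed}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\cn}{{\mathfrak n}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\evol}{evol}
\DeclareMathOperator{\Evol}{Evol}

\begin{document}
\begin{center}
{\Large\bf Rough paths and Brownian motion\\[2mm] in regular Lie groups}
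\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We prove that the multiplicative sewing lemma holds in every Lie group $G$ which is regular in Milnor's sense, on an arbitrary locally convex modelling space. Among Fr\'echet--Lie groups, it characterizes regularity. Thus Milnor's axiom, which concerns only smooth curves, forces the equation $d\eta=\eta.dX$ to be globally well posed for signals of every positive H\"older exponent $\alpha$. For $\alpha>\frac12$, the evolution map extends smoothly to all $\alpha$-H\"older curves $X$ in the Lie algebra $\cg$. For arbitrary $\alpha$ and complete $\cg$, it extends to all weakly geometric rough paths. If $\cg$ is a nuclear Fr\'echet space, we obtain an analogue of the theorem of It\^o and Hunt: the laws of H\"older continuous Brownian motions in $G$ correspond bijectively to the Gaussian measures on $\cg$.
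\end{abstract}

\section*{Introduction and statement of the results}

Throughout, $G$ is a Lie group whose modelling space is a Hausdorff locally convex space (see \cite{GaN}, \cite{SUR}). Its neutral element is $e$ and its Lie algebra is $\cg$. Following Milnor \cite{Mil}, one calls $G$ \emph{regular} if
\begin{equation}\label{ode}
\eta'(t)=\eta(t).\gamma(t),\qquad \eta(0)=e
\end{equation}
has a smooth solution $\Evol(\gamma)\colon[0,1]\to G$ for every $\gamma\in C^\infty([0,1],\cg)$, and the endpoint $\evol(\gamma):=\Evol(\gamma)(1)$ is a smooth function of $\gamma$. The basic theorems of Lie theory are proved under this hypothesis. It is not automatic, even for complete modelling spaces \cite{HaS}.

One often needs to solve (\ref{ode}) for worse curves. Gl\"ockner therefore studied the stronger notions of $C^k$-regularity \cite{REG} and $L^1$-regularity \cite{MER}, and verified them for many classes of groups. In probability theory, $\gamma$ is the derivative of a nowhere differentiable curve $X$. Solutions have then been constructed by methods specific to the group at hand.

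We show that regularity alone suffices for the whole range of H\"older signals covered by Lyons' theory of rough paths \cite{Lyo}.

Fix a chart $\phi\colon U\to V\sub\cg$ around $e$ with $\phi(e)=0$ and $d\phi|_\cg=\id_\cg$. For group elements $g$ depending on an interval of length $h$, we write $g=O(h^r)$ if, for each continuous seminorm $p$ on $\cg$, there are $C,\delta>0$ such that $g\in U$ and $p(\phi(g))\le Ch^r$ whenever $h\le\delta$. The increments of a curve $\eta$ in $G$ are $\eta_{s,t}:=\eta(s)^{-1}\eta(t)$. For a curve $X$ in $(\cg,+)$, they are $X_{s,t}=X(t)-X(s)$. We call $\eta$ \emph{$\alpha$-H\"older} if $\eta_{s,t}=O((t-s)^\alpha)$. Let $\Delta:=\{(s,t)\colon 0\le s\le t\le 1\}$.

\bigskip\noindent
{\bf Theorem A.} \emph{Let $G$ be a regular Lie group and $0<\alpha\le 1<\theta$. Let $a\colon\Delta\to G$ be a continuous map such that, for $s\le t\le u$,
\begin{equation}\label{almost}
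a(s,t)=O((t-s)^\alpha),\qquad a(s,t)\,a(t,u)\,a(s,u)^{-1}=O((u-s)^\theta).
\end{equation}}
\begin{itemize}
\item[(a)] \emph{There is exactly one continuous curve $\eta\colon[0,1]\to G$ with $\eta(0)=e$ and $\eta_{s,t}\,a(s,t)^{-1}=O((t-s)^\theta)$.}
\item[(b)] \emph{The products $a(t_0,t_1)\cdots a(t_{n-1},t_n)$ over partitions of $[s,t]$ converge to $\eta_{s,t}$ as the mesh tends to $0$.}
\item[(c)] \emph{If a net of continuous maps $a^\nu$ satisfies {\rm(\ref{almost})} uniformly in $\nu$ and converges pointwise to $a$, then the associated curves $\eta^\nu$ converge uniformly to $\eta$.}
\end{itemize}
\emph{Conversely, a Fr\'echet--Lie group in which {\rm(a)} always holds is regular.}

\bigskip\noindent
No metrizability or completeness is assumed in (a)--(c), nor any estimate for the Lie bracket or the adjoint action.

Let $C^\alpha_*([0,1],G)$ be the set of $\alpha$-H\"older curves starting at $e$. The vector space $C^\alpha_*([0,1],\cg)$ is given the seminorms $\|X\|_p:=\sup_{s<t}p(X_{s,t})/(t-s)^\alpha$. (For $\alpha=1$, these are the Lipschitz curves.)

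\bigskip\noindent
{\bf Theorem B.} \emph{Let $G$ be a regular Lie group and $\frac12<\alpha\le1$. The condition $\phi(\eta_{s,t})=X_{s,t}+O((t-s)^{2\alpha})$ defines a bijection
\[
C^\alpha_*([0,1],\cg)\to C^\alpha_*([0,1],G),\qquad X\mapsto\eta=:\Evol(dX),
\]
which takes each smooth curve $X$ to $\Evol(X')$. The endpoint $\evol(dX):=\eta(1)$ is a smooth function of $X\in C^\alpha_*([0,1],\cg)$.}

\bigskip\noindent
In terms of $\gamma=X'$, this is $C^k$-regularity for the indices $k=\alpha-1>-\frac12$. It is classical that, already for the Heisenberg group, $\evol$ has no continuous extension to the $\alpha$-H\"older curves if $\alpha\le\frac12$. One then has to prescribe iterated integrals as well.

Let $\cg$ be complete, $0<\alpha\le1$ and $N:=\lfloor1/\alpha\rfloor$. Form the truncated tensor algebra $\bigoplus_{k=0}^N\cg^{\widehat\otimes k}$, using completed projective tensor powers. Let $\cn=\cn_1\oplus\cdots\oplus\cn_N$ be the closed Lie subalgebra generated by $\cn_1=\cg$. It is a group under the Baker--Campbell--Hausdorff (BCH) product $*$. A \emph{weakly geometric $\alpha$-H\"older rough path} is a continuous curve $x\colon[0,1]\to\cn$ with $x(0)=0$ such that the $\cn_k$-component of $x_{s,t}:=(-x(s))*x(t)$ is $O((t-s)^{k\alpha})$ for each $k$. A smooth curve $X$ in $\cg$ has a canonical lift of this kind, the logarithm of its truncated signature. Let $\varpi\colon\cn\to\cg$ be the continuous linear map which evaluates formal brackets in $\cg$.

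\bigskip\noindent
{\bf Theorem C.} \emph{Let $G$ be a regular Lie group with complete Lie algebra, and $0<\alpha\le1$. For each weakly geometric $\alpha$-H\"older rough path $x$, there is a unique continuous curve $\eta=:\Evol(dx)$ in $G$ such that $\eta(0)=e$ and
\[
\eta_{s,t}\,\exp(\varpi x_{s,t})^{-1}=O\big((t-s)^{(N+1)\alpha}\big).
\]
If $x$ is the canonical lift of a smooth curve $X$, then $\eta=\Evol(X')$. If $x^\nu\to x$ pointwise, with uniform H\"older bounds, then $\Evol(dx^\nu)\to\Evol(dx)$ uniformly.}

\bigskip\noindent
A \emph{Brownian motion} in $G$ is a process $(\eta(t))_{t\in[0,1]}$ with continuous paths and $\eta(0)=e$, such that increments over non-overlapping intervals are independent and the law of $\eta_{s,t}$ depends only on $t-s$.

\bigskip\noindent
{\bf Theorem D.} \emph{Let $G$ be a regular Lie group such that $\cg$ is a separable Fr\'echet space whose topology is defined by Hilbert seminorms {\rm(}for instance, a nuclear Fr\'echet space{\rm)}.}
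\begin{itemize}
\item[(a)] \emph{For each Brownian motion $B$ in $(\cg,+)$, the ordered products
\[
\eta^n(t):=\prod_{1\le i\le 2^nt}\exp\big(B(i2^{-n})-B((i-1)2^{-n})\big)
\]
converge almost surely, uniformly in $t$, to a Brownian motion $\Evol(\circ\,dB)$ in $G$. Almost all of its paths are $\beta$-H\"older for every $\beta<\frac12$.}
\item[(b)] \emph{Let $\eta$ be a Brownian motion in $G$ whose paths are almost surely $\alpha$-H\"older, for some $\alpha>0$. Then $\eta=\Evol(\circ\,dB)$ for a Brownian motion $B$ in $\cg$, which is unique up to a null set.}
\end{itemize}
\emph{Hence the laws of the processes in {\rm(b)} correspond bijectively to the {\rm(}not necessarily centred{\rm)} Gaussian measures on $\cg$, via the law of $B(1)$.}

\bigskip\noindent
We do not claim (b) without the H\"older hypothesis. Continuous one-parameter groups are Brownian motions, and for these (b) reduces to a special case of the theorem that H\"older continuous homomorphisms are smooth \cite{HOL}.

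\bigskip\noindent
{\bf Earlier work.} The additive sewing lemma goes back to Young \cite{You} and was isolated in \cite{Gub} and \cite{FdP}. Multiplicative versions are due to Lyons \cite{Lyo} for tensor algebras and to Feyel, de~La~Pradelle and Mokobodzki \cite{FPM} for monoids with a suitable metric. For flows, see \cite{Bai} and \cite{BrL}. The notion of solution in Theorem~C is that of Davie \cite{Dav} and Bailleul \cite{Bai}. These results rest on Lipschitz estimates in a fixed metric, which the definition of regularity does not provide.

On the Lie theoretic side, convergence of product integrals is an axiom in the work of Omori, Maeda, Yoshioka and Kobayashi \cite{OMO}. Teichmann \cite{Tei} deduced it from the existence of Lipschitz metrics. Hanusch showed that $C^0$-continuity of $\evol$ is equivalent to the local $\mu$-convexity introduced in \cite{REG}, and solved (\ref{ode}) under this and further conditions \cite{Ha1}. He also proved that, in a Fr\'echet--Lie group, solvability of (\ref{ode}) for all smooth $\gamma$ implies regularity \cite{Ha2}. All of these works concern curves $\gamma$ which are at least integrable. The device of encoding a product of small group elements in one smooth curve, which we use in Section~\ref{secaux}, occurs in \cite{Ha1}, \cite{Ha2} and \cite{HaS}.

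In finite dimensions, Theorem~D is due to It\^o \cite{Ito} and Hunt \cite{Hun}, and the product formula to McKean \cite{McK}. Brownian motions in diffeomorphism groups were described by Baxendale \cite{Bax} (see also \cite{Kun}). For loop groups see \cite{Dri}, and for the dyadic construction of L\'evy areas in infinite dimensions see \cite{LLQ}.

\bigskip\noindent
{\bf Examples.} Theorems A and B apply to every regular group treated in \cite{REG}, and Theorem~C applies whenever the Lie algebra is complete. This includes the diffeomorphism groups of paracompact manifolds, the groups of real analytic diffeomorphisms of compact manifolds, and countable direct limits of finite-dimensional Lie groups. Theorem~D applies to separable Hilbert--Lie groups and, for compact $M$, to the groups of all, of symplectic and of volume-preserving diffeomorphisms of $M$. It also applies to $C^\infty(M,K)$ for finite-dimensional $K$, and to Lie group extensions built from these groups, such as the Virasoro group.

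\bigskip\noindent
{\bf The method.} Each multiplication in $G$ costs a seminorm, so estimates cannot be iterated indefinitely. Regularity gives control of long products only if the factors are extremely small (Lemma~\ref{poly}). In Section~\ref{seclong} we raise the exponent $\theta$ in finitely many steps until this control applies. The result is an estimate on a time interval whose length depends on the seminorm. In Section~\ref{secA} we use it to make the defect in (\ref{almost}) vanish to infinite order. The remaining defects are then multiplied by solving a single equation (\ref{ode}) with smooth $\gamma$.

\section{Preliminaries and notation}

Smoothness is understood as in \cite{GaN} and \cite{REG}. Except in the converse part of Theorem~A, the group $G$ is regular.

\begin{numba}\label{notation}
We may assume that $V$ is convex. Put $\psi:=\phi^{-1}$, and fix an identity neighbourhood $U_0\sub U$ which is closed in $G$. Let $\cP$ be the set of continuous seminorms on $\cg$ whose closed unit ball lies in $\phi(U_0)$. Every continuous seminorm is dominated by one in $\cP$. Seminorms on $\cg$ called $p,q,q_1,\ldots$ are always taken from $\cP$. Set
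\[
|g|_p:=p(\phi(g))\ \mbox{ if $g\in U$},\qquad |g|_p:=\infty\ \mbox{ otherwise.}
\]
For $c\le1$, the set $\{g\colon|g|_p\le c\}$ is closed in $G$. Such bounds therefore pass to limits.

For a family of group elements attached to intervals, $g=O(\lambda)$ means that for each $p$ there are $C,\delta>0$ such that $|g|_p\le C\lambda$ whenever the interval has length $h\le\delta$. We use the same notation for vectors. We write $O(h^\infty)$ if the bound $O(h^r)$ holds for all $r$.
\end{numba}

\begin{numba}\label{taylor}
Let $F$ be a smooth $\cg$-valued map on a $0$-neighbourhood of a locally convex space. As $d^kF$ is continuous and multilinear in its last $k$ arguments, for each $p$ there is a continuous seminorm $\|\cdot\|$ with $p(d^kF(z,v_1,\ldots,v_k))\le\|v_1\|\cdots\|v_k\|$ for $\|z\|\le1$. Taylor's formula yields the following estimates, on the unit ball of a suitable seminorm.
\begin{itemize}
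\item[(a)] If $F$ and its derivatives of order $\le N$ vanish at $0$, then $p(F(z))\le\|z\|^{N+1}$.
\item[(b)] If $z=(c,v)$ and $F(c,0)=0$ for all $c$, then $p(F(c,v))\le\|v\|$. If also $dF(0,\cdot)=0$, then $p(F(c,v))\le(\|c\|+\|v\|)\,\|v\|$.
\end{itemize}
The estimates are uniform if $F$ depends smoothly on a further parameter which ranges in a compact set.
\end{numba}

\begin{numba}\label{basic}
In particular, for each $p$ there is $q$ such that $|g|_q,|g'|_q\le1$ implies
\[
|gg'|_p\le|g|_q+|g'|_q,\qquad |g^{-1}|_p\le|g|_q,\qquad |gg'g^{-1}|_p\le|g'|_q,
\]
\[
|g^{-1}g'|_p,\ |g'g^{-1}|_p\le q(\phi(g')-\phi(g)),\qquad p(\phi(g'g)-\phi(g))\le|g'|_q.
\]
Given a compact set $K\sub G$, we can also achieve that $|cgc^{-1}|_p\le|g|_q$ for all $c\in K$ whenever $|g|_q\le1$. Thus estimates $O(h^r)$ with $r>0$ are preserved by products of two factors and by inversion. They are also preserved by conjugation with elements which lie in a fixed compact set or are $O(h^\alpha)$. We use this without further comment.
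\end{numba}

\begin{numba}\label{dyadic}
For a compact interval $I$, let $|I|$ be its length and $I_0,I_1$ its left and right halves. Let $\cD_n(I)$ be the set of the $2^n$ intervals obtained by $n$ bisections, and $\cD(I):=\bigcup_{n\ge0}\cD_n(I)$. We abbreviate $\cD_n:=\cD_n([0,1])$ and $\cD:=\cD([0,1])$. Products over $\cD_n(I)$ are ordered from left to right. For $I=[s,t]$, we write $\eta_I:=\eta_{s,t}$.

If $s<t$ are dyadic rationals, then $[s,t]$ is a finite non-overlapping union of intervals from $\cD$ whose lengths increase strictly up to some point $u\in[s,t]$ and decrease strictly after it. We call this the \emph{standard decomposition} of $[s,t]$.

Given elements $a_J\in G$ for $J\in\cD(I)$, their \emph{defects} $r_J$ and \emph{prefixes} $c_J$ are defined by
\begin{equation}\label{prefix}
r_J:=a_{J_0}a_{J_1}a_J^{-1},\qquad c_I:=e,\quad c_{J_0}:=c_J,\quad c_{J_1}:=c_Ja_{J_0}.
\end{equation}
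Note that $c_J$ is a product of elements $a_{J'}$, with at most one $J'$ of each length.
\end{numba}

\begin{numba}\label{regfacts}
A regular Lie group has a smooth exponential function. Its Lie algebra is Mackey complete, so that $(\cg,+)$ is regular \cite[Remark~II.5.3 and Proposition~II.5.6]{SUR}. We identify the tangent group $TG$ with $\cg\rtimes_{\Ad}G$ via $(v,g)\mapsto v.g$. It is regular, as an extension of regular Lie groups \cite{NaS}.
\end{numba}

\section{Auxiliary results}\label{secaux}

Write $\|\gamma\|_{k,q}:=\max_{i\le k}\sup_tq(\gamma^{(i)}(t))$. By \ref{taylor}\,(a), applied to $\phi\circ\evol$, for each $p$ there are $k$ and $q$ such that
\begin{equation}\label{evolbd}
|\evol(\gamma)|_p\le\|\gamma\|_{k,q}\quad\mbox{whenever }\|\gamma\|_{k,q}\le1.
\end{equation}
Choose a smooth function $\sigma\colon[0,1]\to[0,1]$ which is $0$ near $0$ and $1$ near $1$. For $x\in V$, let $\Gamma(x)$ be the left logarithmic derivative of $t\mapsto\psi(\sigma(t)x)$. Then $\Gamma\colon V\to C^\infty([0,1],\cg)$ is smooth, $\Gamma(0)=0$ and $\evol(\Gamma(x))=\psi(x)$. For $T=[t_0,t_0+\ell]\sub[0,1]$, put $\Gamma_T(x)(t):=\ell^{-1}\Gamma(x)((t-t_0)/\ell)$ on $T$, and extend this curve by $0$. For all $k$ and $q$, there is $q'$ such that
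\begin{equation}\label{pulse}
\|\Gamma_T(x)\|_{k,q}\le|T|^{-k-1}q'(x)\quad\mbox{whenever }q'(x)\le1.
\end{equation}

Suppose that the intervals $T_i$ do not overlap and that $\Gamma_{T_i}(x_i)\to0$ in $C^\infty([0,1],\cg)$. The supports are disjoint, so $\gamma:=\sum_i\Gamma_{T_i}(x_i)$ converges uniformly together with all derivatives. Thus $\gamma$ is smooth, and the increment of $\Evol(\gamma)$ over $T_i$ is $\psi(x_i)$. The same applies to finite sums.

\begin{la}\label{poly}
For each $p$, there are $k\in\N$ and $q$ with the following property. If $\lambda\in[0,1]$, $\ell_i>0$, $\sum_{i=1}^n\ell_i\le1$ and $|g_i|_q\le\lambda\ell_i^k$ for all $i$, then $|g_1\cdots g_n|_p\le\lambda$.
\end{la}
\begin{proof}
Take consecutive intervals $T_i$ of lengths $\ell_i$. Then $g_1\cdots g_n=\evol(\gamma)$ for $\gamma:=\sum_i\Gamma_{T_i}(\phi(g_i))$. Combine (\ref{evolbd}) with (\ref{pulse}), and rename $k+1$ as $k$.
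\end{proof}

\begin{la}\label{geom}
For each $\alpha>0$ and $p$, there is $q$ with the following property. If $\lambda\in[0,1]$ and $|g_i|_q\le\lambda2^{-i\alpha}$ for $i=0,\ldots,n$, then the product $g$ of the $g_i$, in any order, satisfies $|g|_p\le\lambda$.
\end{la}
\begin{proof}
Use Lemma~\ref{poly} with $\ell_i:=\frac12(i+1)^{-2}$. We have $2^{-i\alpha}\le C\ell_i^k$ for a constant $C$, which we absorb into $q$.
\end{proof}

\begin{la}\label{compact}
If $a_I=O(|I|^\alpha)$ for $I\in\cD$, with $\alpha>0$, then the prefixes $c_I$ lie in a compact subset of $G$.
\end{la}
\begin{proof}
Choose $j_0$ such that $a_I\in U$ whenever $|I|<2^{-j_0}$. A sequence $\ve\in\{0,1\}^\N$ determines intervals $I^0:=[0,1]$ and $I^j:=(I^{j-1})_{\ve_j}$. For $j>j_0$, put $x_j(\ve):=\ve_j\,\phi(a_{(I^{j-1})_0})$ and $T_j:=[1-\frac1j,1-\frac1{j+1}]$. The curve $\Gamma_{T_j}(x_j(\ve))$ is a locally constant function of $\ve$. By (\ref{pulse}), it tends to $0$ as $j\to\infty$, uniformly in $\ve$. Hence $\gamma_\ve:=\sum_{j>j_0}\Gamma_{T_j}(x_j(\ve))$ depends continuously on $\ve$, and $K:=\{\evol(\gamma_\ve)\colon\ve\in\{0,1\}^\N\}$ is compact. Considering sequences which are eventually $0$, we see that every prefix lies in $\bigcup_{J\in\cD_{j_0}}c_JK$.
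\end{proof}

\begin{la}\label{tree}
Let $d_I=O(|I|^\infty)$ for $I\in\cD$. Then there are elements $Z_I=O(|I|^\infty)$, defined for all sufficiently short $I\in\cD$, such that $Z_I=Z_{I_0}Z_{I_1}d_I$.
\end{la}
\begin{proof}
Put $T_{[0,1]}:=[0,1]$. Recursively, let $T_{I_0}$, $T_{I_1}$ and $T_I^*$ be the first, second and last third of $T_I$. The intervals $T_I^*$ do not overlap, and $|T_I^*|=3^{-j-1}$ for $I\in\cD_j$. Choose $\delta>0$ such that $d_I\in U$ whenever $|I|\le\delta$. By (\ref{pulse}), we have $\Gamma_{T_I^*}(\phi(d_I))=O(|I|^\infty)$ in $C^\infty([0,1],\cg)$. Thus
\[
\gamma:=\sum_{|I|\le\delta}\Gamma_{T_I^*}(\phi(d_I))
\]
is smooth. For $|I|\le\delta$, let $Z_I$ be the increment of $\Evol(\gamma)$ over $T_I$. Then $Z_I=Z_{I_0}Z_{I_1}d_I$. Only the summands indexed by $\cD(I)$ are non-zero on $T_I$. Their sum $\gamma_I$ is $O(|I|^\infty)$, and $Z_I=\evol(\gamma_I)$. Now apply (\ref{evolbd}).
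\end{proof}

The next fact is well known. We include the proof because $\exp$ need not be a local diffeomorphism. Let $H_N(x,y)$ be the BCH series, truncated after degree $N\ge1$.

\begin{la}\label{bch}
For each $p$, there is $q$ such that $q(x)+q(y)\le1$ implies
\[
|\exp(x)\exp(y)\exp(H_N(x,y))^{-1}|_p\le(q(x)+q(y))^{N+1}.
\]
\end{la}
\begin{proof}
Let $\cg$ act by left invariant vector fields on the smooth functions $f\colon U\to\R$. The Taylor series of $f\circ\exp$ at $0$ is $z\mapsto\sum_k(z^kf)(e)/k!$. The Taylor series in $t$ of $f(\exp(tx)\exp(ty))$ and of $f(\exp H_N(tx,ty))$ are therefore the formal series $(e^{tx}e^{ty}f)(e)$ and $(e^{H_N(tx,ty)}f)(e)$. These agree modulo $t^{N+1}$, by the BCH formula. Hence
\[
(x,y)\mapsto\phi(\exp(x)\exp(y))-\phi(\exp H_N(x,y))
\]
vanishes at $0$ together with its derivatives of order $\le N$. Apply \ref{taylor}\,(a) and \ref{basic}.
\end{proof}

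\section{Estimates for long products}\label{seclong}

Fix $\alpha\in\,]0,1]$, and let $\theta>1$. A \emph{scheme} of depth $n$ on an interval $I$ with $|I|\le1$ is a family of elements $a_J\in G$, indexed by $J\in\cD_0(I)\cup\cdots\cup\cD_n(I)$. The $a_J$ with $J\in\cD_n(I)$ are its \emph{leaves}. An \emph{initial product} is the product of the first $i$ leaves, for some $i\in\{0,\ldots,2^n\}$. We speak of a \emph{$(q,\theta)$-scheme} if
\[
|a_J|_q\le|J|^\alpha\quad\mbox{and}\quad|r_J|_q\le|J|^\theta
\]
for all $J$ for which these elements are defined. It is essential that the seminorms obtained below do not depend on the depth.

\begin{la}\label{improve}
For each $q$, there is $q'$ such that every $(q',\theta)$-scheme has the same leaves as some $(q,\theta+\alpha)$-scheme on the same interval.
\end{la}
\begin{proof}
For $c\in\cg$ and $v=(x,y,z)\in\cg^3$ close to $0$, let
\[
F(c,v):=\phi\big(\psi(x)\cdot\psi(c)\psi(y)\psi(c)^{-1}\cdot\psi(z)\cdot\psi(x+y+z)^{-1}\big).
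\]
Then $F(c,0)=0$, and the derivative of $F$ at $0$ vanishes. By \ref{taylor}\,(b), there is $q_1$ such that
\[
q(F(c,v))\le(q_1(c)+q_1(v))\,q_1(v)\quad\mbox{if }q_1(c),q_1(v)\le1,
\]
where $q_1(v):=q_1(x)+q_1(y)+q_1(z)$. We may assume that \ref{basic} holds for the pair $(q,q_1)$. Let $\kappa:=(1-2^{1-\theta})^{-1}$ and $q':=(1+\kappa)q_1$.

Given a $(q',\theta)$-scheme of depth $n$, define $b_J:=0$ for $J\in\cD_n(I)$ and
\[
b_J:=b_{J_0}+b_{J_1}+\phi(r_J)
\]
for the longer intervals $J$. Summing a geometric series, we find that $v_J:=(b_{J_0},b_{J_1},\phi(r_J))$ satisfies
\[
q_1(b_J)\le q_1(v_J)\le\frac\kappa{1+\kappa}|J|^\theta.
\]
The scheme $a'_J:=\psi(b_J)a_J$ has the same leaves as the given one, and $|a_J'|_q\le|J|^\alpha$. Its defects are
\[
r_J'=\psi(b_{J_0})\cdot a_{J_0}\psi(b_{J_1})a_{J_0}^{-1}\cdot r_J\cdot\psi(b_J)^{-1}.
\]
Thus $\phi(r_J')=F(\phi(a_{J_0}),v_J)$, whence $|r_J'|_q\le|J|^{\alpha+\theta}$.
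\end{proof}

\begin{prop}\label{apriori}
For each $p$, there is $q$ such that every initial product $g$ of every $(q,\theta)$-scheme on an interval $I$ satisfies $|g|_p\le|I|^\alpha$.
\end{prop}
\begin{proof}
Let $P_J$ be the product of the leaves whose intervals lie in $J$. An initial product is a product of elements $P_J$, with at most one $J$ of each length. Moreover, a $(q,\theta)$-scheme restricts to one on each $J$. By Lemma~\ref{geom}, it therefore suffices to find, for each $p$, a seminorm $q$ which ensures that $|P_I|_p\le2|I|^\alpha$.

Choose $p_1$ for $p$ as in \ref{basic}, and then $k$ and $q_1$ for $p_1$ as in Lemma~\ref{poly}. The number $k$ does not depend on $\theta$, and $P_I$ depends only on the leaves. After finitely many applications of Lemma~\ref{improve}, we may therefore assume that $\theta\ge2k$. Choose $q_2$ for $q_1$ as in \ref{basic}. Finally, choose $q$ for $q_2$ as in Lemma~\ref{geom}, with $q\ge p_1$ and $q\ge2^kq_2$.

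Consider a $(q,\theta)$-scheme of depth $n$. Using its prefixes, set
\[
d_J:=c_Jr_Jc_J^{-1},\qquad Z_J:=c_JP_Ja_J^{-1}c_J^{-1}.
\]
Then $Z_J=e$ for $J\in\cD_n(I)$. For the other intervals, (\ref{prefix}) gives
\[
Z_{J_0}Z_{J_1}d_J=c_JP_{J_0}P_{J_1}(a_{J_0}a_{J_1})^{-1}r_Jc_J^{-1}=Z_J.
\]
Hence $Z_I=P_Ia_I^{-1}$ is the product of all the $d_J$, in a suitable order.

By Lemma~\ref{geom}, we have $|c_J|_{q_2}\le1$. For $J\in\cD_l(I)$, put $\ell_J:=\frac124^{-l}$. Then $\sum_J\ell_J\le1$ and
\[
|d_J|_{q_1}\le|r_J|_{q_2}\le2^{-k}2^{-l\theta}|I|^\theta\le|I|^\theta\ell_J^k.
\]
Lemma~\ref{poly} yields $|Z_I|_{p_1}\le|I|^\theta$. Thus $|P_I|_p\le|Z_I|_{p_1}+|a_I|_{p_1}\le2|I|^\alpha$.
\end{proof}

The case $\alpha=1$ provides a tool for sharpening the estimate. The property it expresses is called local $\mu$-convexity in \cite{REG}.

\begin{la}\label{mu}
For each $p$, there is $q$ such that $|g_1\cdots g_n|_p\le\sum_{i=1}^n|g_i|_q$ whenever the sum is at most $1$.
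\end{la}
\begin{proof}
First suppose that $n=2^m$ and $|g_i|_{q_1}\le\lambda$ for all $i$, where $0<n\lambda\le1$. Attach $g_i$ to the $i$-th interval in $\cD_m([0,n\lambda])$. Let $a_J$ be the image under $\psi$ of the sum of those $\phi(g_i)$ whose intervals lie in $J$. The map $(x,y)\mapsto\phi(\psi(x)\psi(y)\psi(x+y)^{-1})$ and its derivative vanish at $0$. By \ref{taylor}\,(a), Proposition~\ref{apriori} applies with $\alpha=1$ and $\theta=2$ if $q_1$ is large enough in terms of $p$. It gives $|g_1\cdots g_n|_p\le n\lambda$. For arbitrary $n$ with $2n\lambda\le1$, we insert factors $e$ and obtain the bound $2n\lambda$.

Now choose $q_2$ for $q_1$ as in \ref{basic}, and assume that $S:=\sum_i|g_i|_{q_2}\le\frac14$. For small $\lambda>0$, put $x_i:=\phi(g_i)$ and $m_i:=\lfloor q_2(x_i)/\lambda\rfloor+1$. Then $g_i$ is the product of the $m_i$ elements $\psi(\frac{l-1}{m_i}x_i)^{-1}\psi(\frac l{m_i}x_i)$, each of which satisfies $|\cdot|_{q_1}\le\lambda$. Hence $|g_1\cdots g_n|_p\le2\lambda\sum_im_i\le2S+2n\lambda$. Let $\lambda\to0$, and take $q:=4q_2$.
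\end{proof}

For a scheme on $I$, write $P_I^m:=\prod_{J\in\cD_m(I)}a_J$. In particular, $P^0_I=a_I$. The next result is a group version of Young's inequality.

\begin{prop}\label{young}
For each $p$, there is $q$ such that every $(q,\theta)$-scheme of depth $n$ on an interval $I$ satisfies
\[
|P_I^n(P_I^m)^{-1}|_p\le2^{-m(\theta-1)}|I|^\theta\quad\mbox{for }0\le m\le n.
\]
\end{prop}
\begin{proof}
Choose $q_1$ for $p$ as in Lemma~\ref{mu}, and $q_2$ for $q_1$ as in \ref{basic}. Choose $q\ge\kappa q_2$ for $q_2$ as in Proposition~\ref{apriori}, where $\kappa=(1-2^{1-\theta})^{-1}$. For $J\in\cD_l(I)$, let $u_J$ be the product of the $a_{J'}$ with $J'\in\cD_l(I)$ to the left of $J$. This is an initial product of the scheme truncated at depth $l$, so $|u_J|_{q_2}\le1$. As $a_{J_0}a_{J_1}=r_Ja_J$, we have
\[
P_I^{l+1}(P_I^l)^{-1}=\prod_{J\in\cD_l(I)}u_Jr_Ju_J^{-1}
\]
for $l<n$, and $|u_Jr_Ju_J^{-1}|_{q_1}\le\kappa^{-1}|J|^\theta$. Multiply these identities for $l=n-1,\ldots,m$ and apply Lemma~\ref{mu}.
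\end{proof}

\begin{numba}\label{Oform}
Suppose that a family of schemes satisfies $a_J=O(|J|^\alpha)$ and $r_J=O(|J|^\theta)$ uniformly. Given $q$, we can stretch all intervals by a fixed factor so that the schemes on sufficiently short intervals become $(q,\theta)$-schemes. Hence the initial products are $O(|I|^\alpha)$, and
\[
P_I^n(P_I^m)^{-1}=O(2^{-m(\theta-1)}|I|^\theta).
\]
Both estimates refer to $|I|\to0$. They are uniform in $m\le n$ and in the members of the family.
\end{numba}

\section{Proof of Theorem A}\label{secA}

For two curves $\eta,\zeta$ in $G$, the increments of $\xi:=\zeta\eta^{-1}$ are
\begin{equation}\label{compare}
\xi_{s,t}=\eta(s)\big(\zeta_{s,t}\,\eta_{s,t}^{-1}\big)\eta(s)^{-1}.
\end{equation}
We first treat dyadic intervals. Let $0<\alpha\le1<\theta$.

\begin{prop}\label{sew}
Let $(a_I)_{I\in\cD}$ satisfy $a_I=O(|I|^\alpha)$ and $r_I=O(|I|^\theta)$. Then there is an $\alpha$-H\"older curve $\eta\colon[0,1]\to G$ with $\eta(0)=e$ and $\eta_Ia_I^{-1}=O(|I|^\theta)$ for $I\in\cD$. No other continuous curve starting at $e$ satisfies such an estimate with an exponent $>1$.
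\end{prop}
\begin{proof}
Step 1. For $I\in\cD_j$, define $\tilde a_I:=P_I^{j^2}$. By \ref{Oform}, we have $\tilde a_I=O(|I|^\alpha)$ and $\tilde a_Ia_I^{-1}=O(|I|^\theta)$. The defects of the new family are
\[
\tilde r_I=P_I^{(j+1)^2+1}\big(P_I^{j^2}\big)^{-1}=O\big(2^{-j^2(\theta-1)}\big)=O(|I|^\infty),
\]
again by \ref{Oform}.

Step 2. Let $c_I$ be the prefixes of $(\tilde a_I)_{I\in\cD}$. They lie in a compact set by Lemma~\ref{compact}, whence $d_I:=c_I\tilde r_Ic_I^{-1}=O(|I|^\infty)$. With $Z_I$ as in Lemma~\ref{tree}, define
\[
A_I:=c_I^{-1}Z_Ic_I\,\tilde a_I
\]
for all sufficiently short $I\in\cD$. By (\ref{prefix}),
\[
A_{I_0}A_{I_1}=c_I^{-1}Z_{I_0}Z_{I_1}c_I\tilde a_{I_0}\tilde a_{I_1}=c_I^{-1}Z_{I_0}Z_{I_1}d_Ic_I\tilde a_I=A_I.
\]
We define $A_I$ for the finitely many remaining intervals so that this identity persists. Since $A_I\tilde a_I^{-1}=O(|I|^\infty)$, we have $A_Ia_I^{-1}=O(|I|^\theta)$ and $A_I=O(|I|^\alpha)$.

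Step 3. By Step~2, there is a map $\eta$ on the dyadic rationals in $[0,1]$ with $\eta(0)=e$ and $\eta_I=A_I$ for all $I\in\cD$. The standard decomposition and Lemma~\ref{mu} give $\eta_{s,t}=O((t-s)^\alpha)$. Thus $\eta$ is uniformly continuous for the left uniformity. Its values at points $t<1$ are the prefixes of $(A_I)_{I\in\cD}$, so its image lies in a compact set, by Lemma~\ref{compact}. Compact sets are complete. Hence $\eta$ extends continuously to $[0,1]$, and the extension is $\alpha$-H\"older.

Step 4. Let $\zeta$ be another curve as in the last assertion, and $\xi:=\zeta\eta^{-1}$. By (\ref{compare}), we have $\xi_I=O(|I|^{\theta'})$ for some $\theta'>1$. For dyadic $t$ and large $j$, Lemma~\ref{mu} gives $|\xi(t)|_p\le C2^j2^{-j\theta'}$. Hence $\xi(t)=e$, and $\zeta=\eta$ by continuity.
\end{proof}

\begin{la}\label{stable}
Let $\eta\colon[0,1]\to G$ be $\alpha$-H\"older and $(\eta^\nu)$ be a net of maps $[0,1]\to G$, with $\eta^\nu(0)=\eta(0)=e$. Assume that for each $p$ there is $C$ such that
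\[
\limsup_\nu|\eta^\nu_I\eta_I^{-1}|_p\le C|I|^\theta,\qquad
\limsup_\nu\,\sup_{t\in I}|\eta^\nu_{\min I,\,t}|_p\le C|I|^\alpha
\]
for all sufficiently short $I\in\cD$. Then $\eta^\nu\eta^{-1}\to e$ uniformly.
\end{la}
\begin{proof}
Cut $[0,t]$ into at most $2^j$ intervals from $\cD_j$ and an initial part of one more. By (\ref{compare}), compactness of $\eta([0,1])$ and Lemma~\ref{mu}, for each $p$ there is $C'$ such that
\[
\limsup_\nu\,\sup_t|\eta^\nu(t)\eta(t)^{-1}|_p\le C'(2^{j(1-\theta)}+2^{-j\alpha})
\]
for all large $j$. Let $j\to\infty$.
\end{proof}

\noindent{\bf Proof of Theorem A.} (a) Apply Proposition~\ref{sew} to $a_{[s,t]}:=a(s,t)$. This yields a curve $\eta$, and it proves uniqueness. Put $f(s,t):=\eta(s)a(s,t)\eta(t)^{-1}$. As $\eta([0,1])$ is compact, it remains to show that $f(s,t)=O((t-s)^\theta)$ on all of $\Delta$. We know this for $[s,t]\in\cD$. Moreover, (\ref{almost}) gives
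\begin{equation}\label{split}
f(s,t)=w(s,u,t)\,f(s,u)\,f(u,t)\quad\mbox{with}\quad w(s,u,t)=O((t-s)^\theta)
\end{equation}
for $s\le u\le t$.

Let $s<t$ be dyadic rationals, and consider the standard decomposition of $[s,t]$. Use (\ref{split}) to split $[s,t]$ at the turning point $u$. On either side of $u$, split off the longest remaining piece $J$ repeatedly. The interval being split then has length at most $2|J|$. This writes $f(s,t)$ as a product of one factor $O((t-s)^\theta)$ and at most two factors $O(|J|^\theta)$ for each piece $J$. By Lemma~\ref{mu}, we get $f(s,t)=O((t-s)^\theta)$. The estimate extends to $\Delta$ by continuity.

(b) For a partition of $[s,t]$ of mesh $h$, we have
\[
\eta(s)\,a(t_0,t_1)\cdots a(t_{n-1},t_n)\,\eta(t)^{-1}=f(t_0,t_1)\cdots f(t_{n-1},t_n).
\]
The right hand side is $O(h^{\theta-1})$ as $h\to0$, by Lemma~\ref{mu}.

(c) Apply \ref{Oform} with $m=0$ to the bisections of an arbitrary interval $[s,t]$, and let $n\to\infty$ using (b). This gives $\eta^\nu_{s,t}\,a^\nu(s,t)^{-1}=O((t-s)^\theta)$ uniformly in $\nu$. In particular, the $\eta^\nu$ are uniformly $\alpha$-H\"older. In
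\[
\eta_I^\nu\eta_I^{-1}=\big(\eta^\nu_I(a_I^\nu)^{-1}\big)\big(a_I^\nu a_I^{-1}\big)\big(a_I\eta_I^{-1}\big),
\]
the middle factor tends to $e$ for each fixed $I$. Thus Lemma~\ref{stable} applies.

For the converse, let $\gamma$ be a smooth curve in the Lie algebra of a Fr\'echet--Lie group. Put $a(s,t):=\psi\big(\chi(t-s)\int_s^t\gamma\big)$, where $\chi\colon\R\to[0,1]$ is continuous, equals $1$ near $0$ and has sufficiently small support. Then (\ref{almost}) holds with $\alpha=1$ and $\theta=2$. The curve provided by (a) satisfies $\phi(\eta_{s,t})=(t-s)\gamma(s)+O((t-s)^2)$. Hence it is $C^1$ and solves (\ref{ode}), and so it is smooth. A Fr\'echet--Lie group in which (\ref{ode}) is solvable for every smooth $\gamma$ is regular, by \cite{Ha2}.\qed

\section{Proof of Theorem B}

We write $h:=t-s$. For $X\in C^\alpha_*([0,1],\cg)$, the map $a(s,t):=\exp(X_{s,t})$ satisfies (\ref{almost}) with $\theta=2\alpha$, by Lemma~\ref{bch}. As $\phi(a(s,t))=X_{s,t}+O(h^{2\alpha})$, the condition in Theorem~A\,(a) is equivalent to
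\begin{equation}\label{youngeq}
\phi(\eta_{s,t})=X_{s,t}+O(h^{2\alpha}).
\end{equation}
So $X$ determines a unique $\eta$. Conversely, let $\eta\in C^\alpha_*([0,1],G)$. With a cut-off function $\chi$ as above, $(s,t)\mapsto\chi(t-s)\phi(\eta_{s,t})$ satisfies (\ref{almost}) with $\theta=2\alpha$ in the regular Lie group $(\cg,+)$. Hence $\eta$ determines a unique $X$ with (\ref{youngeq}). If $X$ is smooth, then $\Evol(X')$ satisfies (\ref{youngeq}). It remains to prove that the endpoint is smooth in $X$.

\medskip
Step 1. For each $p$, there is $q$ such that
\begin{equation}\label{second}
p\big(\phi(\evol(dX))-X(1)\big)\le\|X\|_q^2\quad\mbox{whenever }\|X\|_q\le1.
\end{equation}
Indeed, let $p_1$ be given, and choose $q_1$ for $p_1$ as in Proposition~\ref{young}. Suppose that $\|X\|_q\le\lambda$ with $0<\lambda\le1$, and rescale $[0,1]$ to length $\lambda^{1/\alpha}$. If $q$ is large enough, Lemma~\ref{bch} shows that the elements $\exp(X_J)$ form $(q_1,2\alpha)$-schemes of every depth. Using Theorem~A\,(b), we get $|\evol(dX)\exp(X(1))^{-1}|_{p_1}\le\lambda^2$. Now (\ref{second}) follows from \ref{taylor} and \ref{basic}.

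\medskip
Step 2. Let $X,Y\in C^\alpha_*([0,1],\cg)$ and $\eta:=\Evol(dX)$. Consider the regular Lie group $TG=\cg\rtimes G$, with the chart $\id\times\phi$. By (\ref{youngeq}), the evolution of $(Y,X)$ in $TG$ has the form $(W,\eta)$, where
\[
W_{s,t}=\Ad(\eta(s))Y_{s,t}+O(h^{2\alpha}).
\]
Thus $W$ is the Young integral $\int\Ad(\eta)\,dY$. For each $p$, there is $q$ such that
\[
p(\Ad(\eta(s))y)\le q(y),\qquad p\big(\Ad(\eta(t))y-\Ad(\eta(s))y\big)\le h^\alpha q(y)
\]
for all $s\le t$ and $y\in\cg$. Summing the defects of $\Ad(\eta(s))Y_{s,t}$ over successive bisections gives $\|W\|_p\le C_\alpha\|Y\|_q$. So $W$ depends continuously and linearly on $Y$.

For $\lambda\in\R$ and $\zeta:=\Evol(d(\lambda W))$, we have $(\zeta\eta)_{s,t}=\eta(s)^{-1}\zeta_{s,t}\,\eta(s)\cdot\eta_{s,t}$. Therefore
\[
\phi((\zeta\eta)_{s,t})=\lambda\Ad(\eta(s))^{-1}W_{s,t}+X_{s,t}+O(h^{2\alpha})=(X+\lambda Y)_{s,t}+O(h^{2\alpha}).
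\]
By uniqueness,
\begin{equation}\label{translate}
\evol(d(X+\lambda Y))=\evol(d(\lambda W))\,\eta(1).
\end{equation}

Step 3. Write $\Phi_G(X):=\evol(dX)$. Taking $\lambda=1$ in (\ref{translate}), we see from (\ref{second}) that $\Phi_G$ is continuous at $X$. Letting $\lambda\to0$, we see that its derivative at $X$ in the direction $Y$ exists and equals
\[
W(1).\eta(1)=\Phi_{TG}(Y,X).
\]
All of this applies to every regular Lie group, so $\Phi_{TG}$ is continuous as well. Hence $\Phi_G$ is $C^1$, with $T\Phi_G(X,Y)=\Phi_{TG}(Y,X)$. If $\Phi_H$ is $C^m$ for all regular $H$, this formula shows that $\Phi_G$ is $C^{m+1}$. By induction, $\Phi_G$ is smooth.\qed

\section{Proof of Theorem C}

As $\cg$ is complete, the formula
\[
\varpi(v_1\otimes\cdots\otimes v_k):=\tfrac1k\,[v_1,[v_2,\ldots,[v_{k-1},v_k]\ldots]]
\]
defines a continuous linear map $\cg^{\widehat\otimes k}\to\cg$ for each $k\ge1$. By the Dynkin--Specht--Wever theorem, it takes each formal Lie monomial to its value in $\cg$. By continuity,
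\begin{equation}\label{parthom}
\varpi[v,w]=[\varpi v,\varpi w]\quad\mbox{for $v\in\cn_k$, $w\in\cn_l$ with $k+l\le N$.}
\end{equation}
Put $a(s,t):=\exp(\varpi x_{s,t})$ and $\theta:=(N+1)\alpha>1$. Then $a$ is continuous and $a(s,t)=O((t-s)^\alpha)$.

For $s\le t\le u$, we have $x_{s,u}=x_{s,t}*x_{t,u}$. Expand $x_{s,t}$ and $x_{t,u}$ into homogeneous components. By (\ref{parthom}), the difference
\[
H_N(\varpi x_{s,t},\varpi x_{t,u})-\varpi x_{s,u}
\]
is a fixed linear combination of iterated brackets of images of these components, each bracket having total degree at least $N+1$. It is therefore $O((u-s)^\theta)$. Together with Lemma~\ref{bch}, this proves (\ref{almost}), with constants which depend only on the H\"older bounds for $x$. Existence, uniqueness and the assertion on convergence now follow from Theorem~A.

If $x$ is the canonical lift of a smooth curve $X$, then $\varpi x_{s,t}=X_{s,t}+O((t-s)^2)$. Hence $\Evol(X')_{s,t}\,a(s,t)^{-1}=O((t-s)^2)$. The uniqueness assertion of Proposition~\ref{sew} gives $\Evol(dx)=\Evol(X')$.\qed

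\section{Proof of Theorem D}

We now assume the hypotheses of Theorem~D. Then $\cP$ contains a cofinal sequence of Hilbert seminorms, and the identity component of $G$ is separable and metrizable.

We use the following standard facts (see \cite{Bog}). If $B$ is a Brownian motion in $\cg$, then $B(1)$ is Gaussian, with some mean $b\in\cg$, and $B(t)$ has the law of $tb+\sqrt t\,(B(1)-b)$. Each Gaussian measure on $\cg$ arises in this way from a Brownian motion, which is unique in law. By Fernique's theorem, $p(B(1))$ has moments of all orders. The Borel--Cantelli lemma then shows that almost surely $B_I=O(|I|^\beta)$ for $I\in\cD$, for all $\beta<\frac12$.

For a family $\xi=(\xi_I)_{I\in\cD}$ in $\cg$, an interval $I\in\cD_j$ and $j\le n\le\infty$, put
\[
S_{I,l}(\xi):=\sum_{J\in\cD_l(I)}[\xi_{J_0},\xi_{J_1}],\qquad L_I^n(\xi):=\frac12\sum_{0\le l<n-j}S_{I,l}(\xi).
\]

\begin{la}\label{area}
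Let $\xi_I$ be $\cg$-valued random variables such that, for each $j$, those with $I\in\cD_j$ are independent and identically distributed. Assume that almost surely $\xi_I=O(|I|^\beta)$ for all $\beta<\frac12$. Then almost surely the series $L_I^\infty(\xi)$ converge, and $L_I^n(\xi)=O(|I|^{2\beta})$ uniformly in $n$, for all $\beta<\frac12$.
\end{la}
\begin{proof}
Let $p$ be a Hilbert seminorm, and choose $q$ with $p([x,y])\le q(x)q(y)$. Let $\frac14<\beta<\beta'<\frac12$. Put $\bar\xi_I:=\xi_I$ if $q(\xi_I)\le|I|^{\beta'}$, and $\bar\xi_I:=0$ otherwise. Almost surely, $\bar\xi_I=\xi_I$ for all but finitely many $I$.

The $2^l$ summands of $S_{I,l}(\bar\xi)$ are independent and bounded in $p$ by $(2^{-l}|I|)^{2\beta'}$. They are symmetric, since exchanging $J_0$ and $J_1$ changes the sign. For each $m\ge2$, the Khintchine--Kahane inequality in Hilbert space (see \cite[Theorem~4.7]{LeT}) gives
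\[
\|p(S_{I,l}(\bar\xi))\|_{L^m}\le C_m2^{l/2}(2^{-l}|I|)^{2\beta'}.
\]
As $2\beta'>\frac12$, the sum $R_I:=\sum_lp(S_{I,l}(\bar\xi))$ has $L^m$-norm at most $C_m'|I|^{2\beta'}$. For large $m$, Markov's inequality shows that $\sum_{I\in\cD}\Prob(R_I>|I|^{2\beta})<\infty$. So almost surely $\sum_lp(S_{I,l}(\xi))\le|I|^{2\beta}$ for all sufficiently short $I$. The sum is then finite for all $I$. Let $p$ and $\beta$ run through cofinal sequences.
\end{proof}

\begin{la}\label{boot}
Let $\eta$ be as in Theorem~{\rm D\,(b)}. Then almost surely $\eta_I=O(|I|^\beta)$ for $I\in\cD$, for all $\beta<\frac12$.
\end{la}
\begin{proof}
Call $\beta\in\,]0,\frac12[$ \emph{admissible} if
\[
\Prob\Big(\sup_{t\le h}|\eta(t)|_p>h^\beta\Big)=O(h^\infty)\quad\mbox{as $h\to0$, for each $p$.}
\]
By the Borel--Cantelli lemma, it suffices to show that every $\beta$ is admissible.

Step 1. We claim that $\beta$ is admissible if there is $\ve>0$ such that
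\begin{equation}\label{weaktail}
\sup_{t\le h}\Prob(|\eta(t)|_p>h^\beta)=O(h^\ve)\quad\mbox{for each $p$.}
\end{equation}
Given $p$ and $n$, choose $q$ such that a product of at most $n$ elements with $|\cdot|_q\le h^\beta$ satisfies $|\cdot|_p\le h^\beta$. Let $\tau$ be the first time at which $|\eta(t)|_q\ge h^\beta$. By continuity, $|\eta(t)|_q\le h^\beta$ for $t\le\tau$. If $\tau\le h$, then $\eta(\tau)=\eta(h)\,\eta_{\tau,h}^{-1}$. So one of $\eta(h)$ and $\eta_{\tau,h}$ satisfies $|\cdot|_{q'}>h^\beta$, for a suitable $q'$ depending only on $q$. The strong Markov property and (\ref{weaktail}) give $\Prob(\tau\le h)=O(h^\ve)$.

Restart the process at $\tau$, and repeat. The probability that $n$ successive stopping times occur by time $h$ is at most $\Prob(\tau\le h)^n=O(h^{n\ve})$. Outside this event, $|\eta(t)|_p\le h^\beta$ for all $t\le h$. As $n$ was arbitrary, the claim follows.

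Step 2. Let $\beta<\min\{\alpha,\frac12\}$. For $t\le h$, the $k:=\lfloor1/h\rfloor$ increments $\eta_{ih,\,ih+t}$ with $0\le i<k$ are independent copies of $\eta(t)$. By the H\"older hypothesis, the probability that all of them satisfy $|\cdot|_p\le h^\beta$ tends to $1$ as $h\to0$, uniformly in $t\le h$. Thus $(1-\Prob(|\eta(t)|_p>h^\beta))^k\ge\frac12$ for small $h$. This gives (\ref{weaktail}) with $\ve=1$, so $\beta$ is admissible.

Step 3. Let $\beta$ be admissible and $0<\beta'<\beta''<\min\{2\beta,\frac12\}$. Let $p$ be a Hilbert seminorm. Put $f(g):=\phi(g)$ if $|g|_p\le1$, and $f(g):=0$ otherwise. Let $v(t):=\|p(f(\eta(t)))\|_{L^2}$. The random variable
\[
p\big(f(\eta(2t))-f(\eta(t))-f(\eta_{t,2t})\big)
\]
is at most $3$. By \ref{taylor}\,(a) and admissibility, it is at most $t^{2\beta}$ outside an event of probability $O(t^\infty)$. Independent, identically distributed bounded vectors $Y,Y'$ in a Hilbert space satisfy
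\[
\E\|Y+Y'\|^2=2\E\|Y\|^2+2\|\E Y\|^2\ge2\E\|Y\|^2.
\]
Hence $\sqrt2\,v(t)\le v(2t)+Ct^{2\beta}$ for $t\le\frac12$. The function $w(t):=t^{-\beta''}v(t)$ thus satisfies $w(t)\le2^{\beta''-1/2}w(2t)+C$. It is bounded on $[\frac12,1]$, and therefore on $]0,1]$. For $t\le h$, Chebyshev's inequality gives
\[
\Prob(|\eta(t)|_p>h^{\beta'})\le\Prob(|\eta(t)|_p>1)+h^{-2\beta'}v(t)^2=O(h^{2(\beta''-\beta')}).
\]
By Step~1, $\beta'$ is admissible. Starting from Step~2, we reach every exponent below $\frac12$ after finitely many repetitions.
\end{proof}

\noindent{\bf Proof of Theorem D.} Fix $\beta\in\,]\frac13,\frac12[$. All estimates below hold almost surely, for $I\in\cD$.

(a) For $I\in\cD_j$ and $j\le n\le\infty$, let $a_I^n:=\exp(B_I+L_I^n(B))$. If $j<n$, then
\[
L_I^n(B)=L_{I_0}^n(B)+L_{I_1}^n(B)+\tfrac12[B_{I_0},B_{I_1}].
\]
By Lemma~\ref{area} and Lemma~\ref{bch} (with $N=2$), the elements $a_I^n$ are $O(|I|^\beta)$ and their defects are $O(|I|^{3\beta})$, uniformly in $n$. Proposition~\ref{sew} provides a $\beta$-H\"older curve $\eta$ with $\eta(0)=e$ and
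\begin{equation}\label{strat}
\eta_I\exp(B_I+L_I^\infty(B))^{-1}=O(|I|^{3\beta}).
\end{equation}
For finite $n$, the scheme $a^n$ has the leaves $\exp(B_J)$, $J\in\cD_n$. By \ref{Oform}, we get $\eta_I^n(a_I^n)^{-1}=O(|I|^{3\beta})$ and $\eta^n_{\min I,\,t}=O(|I|^\beta)$ for $t\in I$, uniformly in $n\ge j$. Since $a_I^n\to a_I^\infty$, Lemma~\ref{stable} shows that $\eta^n\to\eta$ uniformly. In particular, $\eta$ is measurable and does not depend on $\beta$.

Each $\eta^n$ is a random walk. So the increments of $\eta$ between dyadic times are independent and stationary. By continuity, $\eta$ is a Brownian motion.

(b) Let $Q$ be the quadratic term in the Taylor expansion of $\phi\circ\exp$ at $0$. Put $\ell:=\phi-Q\circ\phi$ on $U$, and $\ell:=0$ elsewhere. Then $\ell\circ\exp$ and $\phi\circ\exp\circ\,\ell\circ\psi$ agree with the identity to second order at $0$. Let $\xi_I:=\ell(\eta_I)$. By Lemma~\ref{boot}, the family $\xi$ satisfies the hypotheses of Lemma~\ref{area}, and
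\begin{equation}\label{logeq}
\eta_I\exp(\xi_I)^{-1}=O(|I|^{3\beta}).
\end{equation}
From $\eta_I=\eta_{I_0}\eta_{I_1}$ and Lemma~\ref{bch}, we obtain
\[
\xi_I=\xi_{I_0}+\xi_{I_1}+\tfrac12[\xi_{I_0},\xi_{I_1}]+O(|I|^{3\beta}).
\]
Iterate this identity. As $3\beta>1$, the error terms are summable over $\cD(I)$. By Lemma~\ref{area}, the following limit exists:
\begin{equation}\label{defB}
B_I:=\lim_{l\to\infty}\sum_{J\in\cD_l(I)}\xi_J=\xi_I-L_I^\infty(\xi)+O(|I|^{3\beta}).
\end{equation}
We have $B_I=B_{I_0}+B_{I_1}$ and $B_I=O(|I|^\beta)$. So the $B_I$ are the increments of a continuous curve $B$ with $B(0)=0$. By (\ref{defB}), its increments between dyadic times are independent and stationary. Thus $B$ is a Brownian motion.

Since $B_I-\xi_I=O(|I|^{2\beta})$, we have $[B_{J_0},B_{J_1}]-[\xi_{J_0},\xi_{J_1}]=O(|J|^{3\beta})$. Summation over $J\in\cD(I)$ gives $L_I^\infty(B)-L_I^\infty(\xi)=O(|I|^{3\beta})$. Therefore
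\begin{equation}\label{last}
B_I+L_I^\infty(B)=\xi_I+O(|I|^{3\beta}).
\end{equation}
With (\ref{logeq}), this proves (\ref{strat}). Hence $\eta=\Evol(\circ\,dB)$, by the uniqueness in Proposition~\ref{sew}.

Suppose that also $\eta=\Evol(\circ\,dB')$. Applying $\ell$, we deduce from (\ref{strat}) that $B'$ satisfies (\ref{last}) as well. So $B_I-B_I'=O(|I|^{2\beta})$. As before, this implies $L_I^\infty(B)-L_I^\infty(B')=O(|I|^{3\beta})$. Now (\ref{last}) gives $B_I-B_I'=O(|I|^{3\beta})$, and thus $B=B'$ because $3\beta>1$.

Finally, (a) and (\ref{defB}) express $\eta$ and $B$ as fixed measurable functions of one another. Hence the law of either process determines that of the other, which proves the last assertion.\qed

\end{document}
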